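\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rot}{\nabla\!\times\!}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cond}{Assumption}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]

\begin{document}

\title[Degenerate constraints on the derivatives]{Evolutionary quasi-variational inequalities with degenerate constraints on the derivatives}
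\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miranda, Rodrigues and Santos proved the existence of weak solutions to evolution problems of monotone type with the constraint $|Lu|\le G[u]$, when $G$ is compact and bounded away from zero. We extend their theorem to thresholds that vanish on moving sets depending on the solution. For the gradient and for H\"ormander vector fields, positivity is replaced by a condition on the volume of the intrinsic balls centred at the zeros. This condition is optimal for the gradient. For the curl, a Lipschitz bound on $\sqrt G$ is sufficient. For the Laplacian and the symmetric gradient we show that no finite order of vanishing guarantees existence. When $G$ is bounded away from zero, we show that its compactness is not needed. The solutions are continuous in time and no coercivity is required.
\end{abstract}

\maketitle

\section{Introduction}

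Weak solutions of evolutionary variational inequalities go back to Lions and Stampacchia \cite{LS} and Br\'ezis \cite{Br}. Constraints on the derivatives with a bound depending on the unknown arose in Prigozhin's models of sandpiles and superconductors \cite{P1,P2}, and a scalar parabolic problem of this kind was solved in \cite{RS00}.

A general existence theorem was obtained by Miranda, Rodrigues and Santos \cite[Theorem 2.1]{MRS} for the quasi-variational inequality associated with
\begin{equation*}
\partial_tu+L^*a(Lu)+b(u)=f,\qquad |Lu|\le G[u].
\end{equation*}
Here $L$ is a linear differential operator, $a$ and $b$ are monotone, and $G$ is a compact operator with values in $\C([0,T];L^\infty(\Omega))$ such that $G\ge g_*>0$. The lower bound is used throughout their proof. It controls the penalisation term, and it ensures that a function which nearly satisfies the constraint becomes admissible after multiplication by a factor close to one. It also excludes natural situations, such as a superconductor that is partly heated above its critical temperature.

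In this work we ask whether one may take $g_*=0$. In general one may not, and the answer depends on $L$. For the five operators considered in \cite{MRS} we obtain the following results.
\begin{itemize}
\item For the gradient and for H\"ormander vector fields, existence holds if the intrinsic balls $B_t(x,r)$ centred at the zeros of the thresholds satisfy $\sup_r|B_t(x,r)|/r=\infty$. Only continuity is required in time. For the gradient, $\infty$ cannot be replaced by any finite constant. In particular, for thresholds $h^k$ with $h$ Lipschitz in $x\in\R^d$, existence holds when $k>d-1$ and may fail when $k<d-1$.
\item For the curl, existence holds for thresholds $h^2$ with $h$ Lipschitz in $(x,t)$. It may fail for thresholds that are H\"older continuous with every exponent less than one.
\item For the Laplacian, and for the symmetric gradient of solenoidal fields in $\R^3$, existence may fail for thresholds $h^k$ with $h$ Lipschitz and $k$ arbitrarily large.
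\end{itemize}
The positive results follow from one theorem for general $L$, which contains \cite[Theorem 2.1]{MRS}. Its hypothesis is a variant of the compatibility condition of Br\'ezis and Lions between the convex set and the time derivative (see \cite[Chapter 2, Section 9]{Li}), and the main work is to verify it. In the scalar case we flatten a function near the zeros of the threshold by a map which does not depend on the threshold and is a subgradient of a convex functional. The motion of the zeros then plays no role. For the curl we cut off the current near the zeros and restore its divergence by a max-flow min-cut argument.

Other approaches use stability hypotheses of Mosco type \cite{HR}, or convex sets related by affine maps close to the identity \cite{GKN22}; see also the survey \cite{RS19}. Recently Rodrigues and Santos \cite{RS26} extended \cite{MRS} to thick flows with convection and obtained solutions continuous in time, again for thresholds bounded away from zero. Vanishing bounds have been treated for constraints on the velocity itself \cite{GKN16} and in stationary problems with gradient constraint \cite{AzS,AARV}; concerning \cite{AzS}, see Remark \ref{mosco}. We know of no earlier existence theorem for the present problem that allows a general zero set depending on the solution.

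Section 2 contains the assumptions and the results, and Section 3 applies them to thresholds that vanish above a critical temperature. In Section 4 we solve the variational inequality by penalisation, and in Section 5 the quasi-variational inequality. Section 6 verifies the compatibility condition and Section 7 contains the counterexamples.

\section{Assumptions and main results}

Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded Lipschitz open set, $Q_T=\Omega\times(0,T)$ and $1<p<\infty$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)^m$.

\begin{cond}\label{A1}
$L$ is a linear differential operator and $\X_p$ is a Banach space of functions $\Omega\to\R^m$ with norm $\|Lv\|_{L^p(\Omega)^\ell}$. It is continuously embedded in $L^p(\Omega)^m$, and continuously and densely embedded in a closed subspace $\HH$ of $L^2(\Omega)^m$.
\end{cond}

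\begin{cond}\label{A2}
The Carath\'eodory functions $a:Q_T\times\R^\ell\to\R^\ell$ and $b:Q_T\times\R^m\to\R^m$ are monotone in the last variable, with
$$|a(x,t,\xi)|\le a^*|\xi|^{p-1},\qquad |b(x,t,\eta)|\le b^*(|\eta|^{p-1}+|\eta|).$$
The data satisfy $f\in L^2(Q_T)^m$ and $u_0\in\HH$.
\end{cond}

These two assumptions are always in force. We set $\V_p=L^p(0,T;\X_p)$, $\Y_p=\{v\in\V_p:\partial_tv\in\V_p'\}\subset\C([0,T];\HH)$ and
$$\langle\A v,w\rangle=\int_\Omega a(Lv)\cdot Lw+b(v)\cdot w,\qquad
E_t(v,u)=\tfrac12\|v(0)-u_0\|^2+\int_0^t\langle\partial_tv,v-u\rangle .$$
A \emph{threshold} is an element of $\G=\{g\in\C([0,T];L^\infty(\Omega)):g\ge0\}$. It defines the convex sets
$$\K_{g(t)}=\{w\in\X_p:|Lw|\le g(t)\},\qquad \K_g=\{v\in\V_p:v(t)\in\K_{g(t)}\text{ for a.e. }t\}.$$
In this notation, the weak quasi-variational inequality of \cite{MRS} is
\begin{equation}\label{qvi}
u\in\K_{G[u]},\qquad\int_0^T\langle\A u-f,u-v\rangle\le E_T(v,u)\quad\forall v\in\Y_p\cap\K_{G[u]}.
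\end{equation}
Our solutions will also satisfy, with $g=G[u]$, the stronger inequality
\begin{equation}\label{vt}
\tfrac12\|u(t)-v(t)\|^2+\int_0^t\langle\A u-f,u-v\rangle\le E_t(v,u)\quad\forall t\in[0,T],\ \forall v\in\Y_p\cap\K_g.
\end{equation}

Let $\T_g$ be the convex set of Lipschitz maps $z:[0,T]\to\X_p$ such that $|Lz|\le(g-\kappa)^+$ for some $\kappa>0$. These test functions remain admissible when $g$ is slightly perturbed.

\begin{defn}
A threshold $g$ is \emph{regular} if, for all $\tau\in[0,T]$, $u_0\in\K_{g(0)}$ and $u\in\K_g$, there are $z_n\in\T_g$ such that
\begin{equation}\label{reg}
z_n\to u\ \text{ in }L^p(0,\tau;\X_p),\qquad\limsup_nE_\tau(z_n,u)\le0.
\end{equation}
\end{defn}

\begin{thm}\label{main}
Let $g^*>0$ be a constant and let $G:\K_{g^*}\to\G$ satisfy $G\le g^*$. Assume one of the following conditions:
\begin{enumerate}
\item[(a)] on $\K_{g^*}\cap\C([0,T];\HH)$, the operator $G$ is continuous for the norm of $\C([0,T];\HH)$ and takes its values in a compact subset of $\G$ consisting of regular thresholds;
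\item[(b)] the embedding $\X_p\subset\HH$ is compact, $G\ge g_*>0$, and $G$ is continuous for the norm of $L^2(Q_T)^m$.
\end{enumerate}
Then \eqref{qvi} has a solution $u\in\C([0,T];\HH)$. It satisfies \eqref{vt} with $g=G[u]$, and $u(0)$ is the projection of $u_0$ onto $\K_{G[u](0)}$ in $\HH$.

If $a$ is strictly monotone, continuity for the norm of $\C([0,T];\HH)\cap\V_p$ is sufficient in (a).
\end{thm}

\begin{rem}
In \cite{MRS}, $G$ is continuous from $L^p(0,T;\HH)$ to $L^1(Q_T)$, compact from $\V_p$ to $\G$, and $0<g_*\le G\le g^*$. These hypotheses imply both (a), by Theorem \ref{crit}(i) below, and (b). Condition (b) removes the compactness of $G$, and condition (a) allows $g_*=0$. If $G:\V_p\to\G$ is completely continuous, then $G(\K_{g^*})$ is compact, so (a) holds as soon as each $G[v]$ is regular.
\end{rem}

We verify regularity for vanishing thresholds in two settings.

\begin{cond}\label{scalar}
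$m=1$, $L=(X_1,\dots,X_\ell)$ is a family of Lipschitz vector fields, and $\C_c^\infty(\Omega)$ is a dense subspace of $\X_p$. The set $\{v\in\X_p:|Lv|\le1\}$ is relatively compact in $\{v\in\C(\overline\Omega):v=0\text{ on }\partial\Omega\}$.
\end{cond}

This holds for $L=\nabla$ and $\X_p=W^{1,p}_0(\Omega)$. It also holds for smooth H\"ormander vector fields on $\R^d$, since a bound on $Lv$ gives a Lipschitz bound for the Carnot--Carath\'eodory distance \cite{GN}. Given $g$, we define the \emph{intrinsic balls}
$$B_t(x,r)=\big\{y\in\Omega:\ |v(y)-v(x)|\le r\ \text{ for all }v\in\K_{g(t)}\big\}.$$

\begin{cond}\label{curl}
$\Omega\subset\R^3$ is a simply connected domain with connected $\C^2$ boundary, $p\ge\frac65$ and $Lv=\Rot v$. The space $\X_p$ consists of the solenoidal fields in $W^{1,p}(\Omega)^3$ with $v\cdot n=0$ on $\partial\Omega$ (first case), or of those with $v\times n=0$ on $\partial\Omega$ (second case).
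\end{cond}

\begin{thm}\label{crit}
A threshold $g$ is regular in each of the following cases:
\begin{enumerate}
\item[(i)] $g\ge g_*>0$;
\item[(ii)] $g$ is independent of $t$ and $\bigcup_{\kappa>0}\K_{(g(0)-\kappa)^+}$ is dense in $\K_{g(0)}$ for the norm of $\HH$;
\item[(iii)] Assumption \ref{scalar} holds, $g\in\C(\overline Q_T)$ and
\begin{equation}\label{vol}
\sup_{r>0}\frac{|B_t(x,r)|}{r}=\infty\quad\text{whenever }(x,t)\in\Omega\times[0,T]\text{ and }g(x,t)=0;
\end{equation}
\item[(iv)] Assumption \ref{curl} holds and $g=h^k$, where $h\ge0$,
$$|h(x,t)-h(y,s)|\le C\big(|x-y|+|t-s|^\alpha\big),$$
$0<\alpha\le1$, $k\ge2$ and $2\alpha k(k-1)\ge k+2$. In particular, $\alpha=1$, $k=2$ is allowed.
\end{enumerate}
\end{thm}

For $L=\nabla$, a Euclidean ball $B(x,r)\subset\Omega$ is contained in the intrinsic ball of radius $r\sup_{B(x,r)}g(t)$. Hence \eqref{vol} holds at a zero $(x,t)$ if
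\begin{equation}\label{flat}
\liminf_{r\to0}\ r^{1-d}\sup_{B(x,r)}g(t)=0.
\end{equation}

For a fixed regular threshold the problem is well posed, without strict monotonicity.

\begin{thm}\label{vi}
Let $g$ be regular and $u_0\in\K_{g(0)}$. Then \eqref{qvi} with $G\equiv g$ has exactly one solution $u$. It belongs to $\C([0,T];\HH)$ and satisfies $u(0)=u_0$ and \eqref{vt}.

If the $g_n$ are regular, $g_n\to g$ in $\G$, and $\K_{g_n(0)}\ni u_{0n}\to u_0$ in $\HH$, then the corresponding solutions converge to $u$ in $\C([0,T];\HH)$. They also converge in $\V_p$ if $a$ is strictly monotone.
\end{thm}

Our counterexamples use operators with memory of the form
\begin{equation}\label{Gbad}
G[v](x,t)=\omega\Big(\big(h(x)-y(t)^+\big)^+\Big),\qquad y(t)=\int_0^t\big((v(s),\phi)-c\big)\,ds,
\end{equation}
where $0\le h\in L^\infty(\Omega)$, $\phi\in\HH$, $c\in\R$, and $\omega$ is continuous and nondecreasing with $\omega(0)=0$. They are bounded and completely continuous from $L^p(0,T;\HH)$ to $\G$. Thus they satisfy all the hypotheses on $G$ in \cite{MRS} except $g_*>0$.

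\begin{thm}\label{no}
In each of the following cases there is an operator \eqref{Gbad} with the stated properties such that, for any $a$ and $b$, problem \eqref{qvi} with $u_0=0$ and $f=\mu\phi$ has no solution when $\mu$ is large.
\begin{enumerate}
\item[(i)] $L$ is arbitrary, $\omega(s)=s$, and $h$ is any given time independent threshold that is not regular.
\item[(ii)] $L=\nabla$, $\X_p=W_0^{1,p}(\Omega)$ and $M>0$ is given. Here $h$ is Lipschitz, $\omega(s)$ is a multiple of $s^{d-1}|\log s|^{2d}$ near $0$, and $\liminf_{r\to0}|B_t(x,r)|/r\ge M$ at every zero of every $G[v]$.
\item[(iii)] Assumption \ref{curl} holds, $h$ is Lipschitz and $\omega(s)=s|\log s|^4$ near $0$.
\item[(iv)] $L=\Delta$, $\X_p=W^{2,p}_0(\Omega)$, $h$ is Lipschitz and $\omega(s)=s^k$, for any given integer $k\ge1$.
\item[(v)] $d=3$, $Lv=Dv=\frac12(\nabla v+\nabla v^T)$, $\X_p=\{v\in W^{1,p}_0(\Omega)^3:\nabla\cdot v=0\}$, $h$ is Lipschitz and $\omega(s)=s^k$, for any given integer $k\ge1$.
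\end{enumerate}
\end{thm}

By (i), no time independent threshold can be added to the regular ones as a limit value in \eqref{Gbad}. By (ii), condition \eqref{vol} is optimal.

\begin{rem}
For thresholds $h^k$ with $h$ Lipschitz, we do not decide the range $1\le k<2$ for the curl, nor the endpoint $k=d-1$ for the gradient when \eqref{vol} fails. As in \cite{MRS}, instantaneous thresholds $g(x,t,u(x,t))$ are not covered.
\end{rem}

\section{Applications with vanishing thresholds}

\subsection{Coupling with the heat equation}

Let $\partial\Omega$ be of class $\C^2$ and let $L$ be the gradient or the curl, as above. Given a critical temperature $\zeta_c$ and $k>0$, we set
\begin{equation}\label{temp}
G[v]=\min\big\{1,(\zeta_c-\zeta)^+\big\}^k,
\end{equation}
where
$$\partial_t\zeta-\Delta\zeta=\varphi(x,t,v,Lv)\ \text{ in }Q_T,\qquad\zeta=0\ \text{ on }\partial\Omega\times(0,T),\qquad\zeta(0)=\zeta_0.$$
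Here $\zeta_0\in\C^2(\overline\Omega)$ vanishes on $\partial\Omega$ and $\varphi$ is continuous on $\overline Q_T\times\R^m\times\R^\ell$. We suppose either that $\varphi$ is affine in $Lv$ or that $a$ is strictly monotone. The second alternative includes Joule heating, $\varphi=|Lv|^2$.

For $v\in\K_1$ the right-hand side is bounded by a fixed constant. By \cite[Theorem IV.9.1 and Lemma II.3.3]{LSU}, the solutions whose right-hand side obeys this bound form a weakly compact subset of $W^{2,1}_q(Q_T)$ for all large $q$. Hence they form a compact subset of $\C(\overline Q_T)$, and they are $\C^{1,\alpha}$ in $x$ and $\C^{0,\alpha}$ in $t$ for every $\alpha<1$. Moreover, $\zeta$ depends continuously on the right-hand side in the weak-$*$ topology. So Theorem \ref{main}(a) applies once we know that all these $\zeta$ give regular thresholds.

\subsection{A problem with gradient constraint}

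\begin{coro}
Let $L=\nabla$, $\X_p=W^{1,p}_0(\Omega)\subset L^2(\Omega)$ and $k>\frac{d-1}2$. Then \eqref{qvi}, \eqref{temp} has a solution in $\C([0,T];L^2(\Omega))$.
\end{coro}

\begin{proof}
Let $(x,t)$ be a zero of the threshold $g$. If $\zeta(x,t)>\zeta_c$ or $\nabla\zeta(x,t)\ne0$, then $g(t)$ vanishes on an open truncated cone with vertex $x$, and this cone lies in every $B_t(x,r)$. Otherwise $g(y,t)\le C_\alpha|y-x|^{k(1+\alpha)}$ for all $\alpha<1$, and \eqref{flat} holds.
\end{proof}

For $d=2$ this covers the Bean model of a long superconductor whose critical current decreases linearly to zero at $\zeta_c$. No assumption is made on the normal region $\{\zeta\ge\zeta_c\}$.

\subsection{A problem with curl constraint}

Theorem \ref{crit}(iv), with $\alpha$ close to $1$, gives the three dimensional counterpart.

\begin{coro}
Under Assumption \ref{curl}, if $k>2$, then \eqref{qvi}, \eqref{temp} has a solution in $\C([0,T];\HH)$.
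\end{coro}

\section{The approximated problem and the variational inequality}

The next result provides both the limit in the penalisation and the continuous dependence.

\begin{prop}\label{limit}
Let $g$ be regular, $u_0\in\K_{g(0)}$, $g_n\to g$ in $\G$ and $u_{0n}\to u_0$ in $\HH$. Let $u_n$ be bounded in $\V_p\cap\C([0,T];\HH)$ and satisfy \eqref{vt} with data $g_n$, $u_{0n}$. Suppose that $u_n\rightharpoonup u$ in $\V_p$ and $u\in\K_g$. Then
\begin{equation}\label{conv}
u_n\to u\ \text{ in }\C([0,T];\HH),\qquad\int_0^T\langle\A u_n-\A u,u_n-u\rangle\to0.
\end{equation}
Moreover, $u$ satisfies the inequality in \eqref{vt} for all $t$ and all $v\in\Y_p$ that belong to $\K_{g_n}$ for large $n$, in particular for all $v\in\T_g$.
\end{prop}

\begin{proof}
Let $q=\max\{p,2\}$, so that $\A u_n-f$ is bounded in $L^{q'}(0,T;\X_p')$. Put
$$e_n(t)=\int_0^t\langle\A u_n-\A u,u_n-u\rangle\ge0.$$
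Fix $z\in\T_g$. For large $n$ we may take $v=z$ in the inequality for $u_n$, which gives
\begin{multline*}
\tfrac12\|u_n(t)-z(t)\|^2+e_n(t)\le\tfrac12\|z(0)-u_{0n}\|^2+\int_0^t(\partial_tz,z-u_n)\\
+\int_0^t\langle\A u_n-f,z-u\rangle-\int_0^t\langle\A u-f,u_n-u\rangle.
\end{multline*}
We have $u_n\rightharpoonup u$ also in $L^2(0,T;\HH)$, and weak convergence is uniform on compact subsets of the dual. Therefore
\begin{equation}\label{key}
\tfrac12\|u_n(t)-z(t)\|^2+e_n(t)\le E_t(z,u)+C\|z-u\|_{L^q(0,t;\X_p)}+o(1),
\end{equation}
where $o(1)\to0$ uniformly in $t$ and $C$ does not depend on $z$.

Since $\K_g$ is bounded in $L^\infty(0,T;\X_p)$, the convergence in \eqref{reg} also holds in $L^q(0,\tau;\X_p)$. Given $\eta>0$ and $\tau\in[0,T]$, we can thus choose $z$ so that the sum of the first two terms on the right of \eqref{key} is less than $\eta$ at $t=\tau$. By continuity this remains true near $\tau$. Covering $[0,T]$ by finitely many such neighbourhoods, we find
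$$\limsup_{n,j\to\infty}\ \sup_t\|u_n(t)-u_j(t)\|^2\le8\eta,\qquad\limsup_ne_n(T)\le\eta.$$
This proves \eqref{conv}.

The operator $\A$ is bounded, continuous and monotone, hence pseudo-monotone, on $L^p(0,t;\X_p)\cap L^2(0,t;\HH)$. As $e_n(t)\to0$, we get
$$\int_0^t\langle\A u,u-v\rangle\le\liminf_n\int_0^t\langle\A u_n,u_n-v\rangle.$$
All the other terms in \eqref{vt} converge, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vi}]
\textbf{Step 1: existence.} The field $\beta(x,t,\xi)=\big((|\xi|-g(x,t))^+\big)^{p-1}\xi/|\xi|$ is the gradient of a convex function of $\xi$, and $\beta(\xi)\cdot\xi\ge\big((|\xi|-g)^+\big)^p$. The classical theory of monotone parabolic equations \cite[Chapter 2]{Li}, \cite[Chapter 8]{Ro} gives $u_n\in\V_p\cap\C([0,T];\HH)$, with $\partial_tu_n\in\V_p'+L^2(0,T;\HH)$ and $u_n(0)=u_0$, such that
$$\langle\partial_tu_n+\A u_n-f,w\rangle+n\int_\Omega\beta(Lu_n)\cdot Lw=0\qquad\forall w\in\X_p,\ \text{for a.e. }t.$$
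Taking $w=u_n$ we obtain
$$\sup_t\|u_n(t)\|^2+n\int_{Q_T}\big((|Lu_n|-g)^+\big)^p\le C.$$
So a subsequence converges weakly in $\V_p$, and by convexity its limit $u$ lies in $\K_g$. If $v\in\Y_p\cap\K_g$, then $\beta(Lv)=0$. Taking $w=u_n-v$ and using the monotonicity of $\beta$, we see that $u_n$ satisfies \eqref{vt}. Proposition \ref{limit} with $g_n=g$ shows that $u\in\C([0,T];\HH)$, $u(0)=u_0$ and \eqref{vt} holds.

\textbf{Step 2: uniqueness.} Suppose first that $u_1,u_2\in\K_g\cap\C([0,T];\HH)$ satisfy the inequality in \eqref{vt} for all $t$ and all $v\in\T_g$. Fix $\tau$ and take $z_n$ as in \eqref{reg} for $\frac12(u_1+u_2)$. We add the two inequalities with $v=z_n$. Since $E_\tau(z,\cdot)$ is affine, we get in the limit
\begin{equation}\label{uniq}
\tfrac14\|u_1(\tau)-u_2(\tau)\|^2+\tfrac12\int_0^\tau\langle\A u_1-\A u_2,u_1-u_2\rangle\le0.
\end{equation}
Hence $u_1=u_2$.

Now let $u$ be any solution of \eqref{qvi} with $G\equiv g$. It also solves the problem in which $b(\eta)$ and $f$ are replaced by $b(\eta)+\eta$ and $f+u$. Let $\widehat u$ be the solution of this modified problem given by Step 1. The preceding argument, with $\tau=T$ and without the first term of \eqref{uniq}, gives $\int_0^T\|u-\widehat u\|^2\le0$. Thus $u=\widehat u$, and the added terms cancel in the inequality \eqref{vt} for $\widehat u$. So $u$ is continuous and satisfies \eqref{vt} for the original data, and uniqueness follows from \eqref{uniq}.

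\textbf{Step 3: continuous dependence.} The solutions $u_n\in\K_{g_n}$ are bounded in $L^\infty(0,T;\X_p)$ and their weak cluster points lie in $\K_g$. By Proposition \ref{limit} and \eqref{uniq}, the only cluster point is $u$ and \eqref{conv} holds. In particular, $(a(Lu_n)-a(Lu))\cdot L(u_n-u)\to0$ in $L^1(Q_T)$. If $a$ is strictly monotone, the uniformly bounded sequence $Lu_n$ then converges to $Lu$ in measure, hence in $L^p$.
\end{proof}

\section{Weak solutions of the quasi-variational inequality}

For $g\in\G$, the set $\K_{g(0)}$ is weakly compact in $\X_p$, hence closed in $\HH$. Let $P_gu_0$ be the projection of $u_0$ onto it. For regular $g$, let $S(g)$ be the solution given by Theorem \ref{vi} with initial value $P_gu_0$.

\begin{lemma}\label{S}
$S(g)$ satisfies \eqref{vt} with the original datum $u_0$. The map $S$ is continuous from the set of regular thresholds to $\C([0,T];\HH)$, and also to $\V_p$ if $a$ is strictly monotone.
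\end{lemma}

\begin{proof}
If $v\in\Y_p\cap\K_g$, then $v(0)\in\K_{g(0)}$ by weak compactness. Hence $\|v(0)-P_gu_0\|\le\|v(0)-u_0\|$, which proves the first assertion.

For the second it suffices to show that $P_{g_n}u_0\to P_gu_0$ when $g_n\to g$. By \eqref{reg} with $\tau=0$, $P_gu_0$ is a limit in $\HH$ of elements each of which belongs to $\K_{g_n(0)}$ for large $n$. Thus $\limsup_n\|P_{g_n}u_0-u_0\|\le\|P_gu_0-u_0\|$. Every weak cluster point of $P_{g_n}u_0$ lies in $\K_{g(0)}$, so it equals $P_gu_0$ and the convergence is strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{S} it is enough to find a fixed point of $S\circ G$. In case (a), this map sends the closed convex set $\K_{g^*}\cap\C([0,T];\HH)$ continuously into a compact subset of itself, so Schauder's theorem applies. If $a$ is strictly monotone, the same is true for the norm of $\C([0,T];\HH)\cap\V_p$.

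In case (b), the thresholds are regular by Theorem \ref{crit}(i), and $S\circ G$ is continuous on the closed convex subset $\K_{g^*}$ of $L^2(0,T;\HH)$. It remains to prove that $\mathscr S=\{S(g):g_*\le g\le g^*\}$ is relatively compact there. Let $u\in\mathscr S$, $w\in\X_p$ with $|Lw|\le g_*$, and $\psi\in\C^1_c(0,T)$ with $|\psi|\le1$. The choice $v=\psi w$ in \eqref{vt} gives
$$\int_0^T\psi'\,(u,w)\le\tfrac12\|u_0\|^2-\int_0^T\langle\A u-f,u-\psi w\rangle\le C,$$
with $C$ independent of $u$ and $\psi$. So the functions $(u(\cdot),w)$ are uniformly bounded and have uniformly bounded variation. They are therefore relatively compact in $L^2(0,T)$.

The set $\{w\in\X_p:|Lw|\le g^*\}$ is compact in $\HH$. Given $\eps>0$, it lies within distance $\eps$ of the span of finitely many $w$ with $|Lw|\le g_*$. The orthogonal projections of the elements of $\mathscr S$ onto this span form a relatively compact set. Hence $\mathscr S$ is totally bounded.
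\end{proof}

\section{Regular thresholds}

\subsection{A discrete criterion}

Fix $g$, $\tau$, $u_0\in\K_{g(0)}$ and $u\in\K_g$. If $\tau>0$, let $\delta=\tau/N$. If $\tau=0$, let $N=0$ and let $\delta>0$ be arbitrary. Put $t_i=i\delta$ and $I_i=\{t\in[0,T]:|t-t_i|\le\delta\}$. For $1\le i\le N$, let $u_i$ be the mean of $u$ over $(t_{i-1},t_i)$. If $\varpi$ is the modulus of continuity of $g$ in time, then
\begin{equation}\label{ui}
|Lu_i|\le g(t)+\varpi(2\delta)\qquad(t\in I_i,\ 0\le i\le N).
\end{equation}

For Lipschitz $z$ we have
$$E_\tau(z,u)=\tfrac12\|z(\tau)\|^2+\tfrac12\|u_0\|^2-(z(0),u_0)-\int_0^\tau(\partial_tz,u),$$
so $E_\tau(\cdot,u)$ is convex. If $z$ is the piecewise affine function with nodal values $z(t_i)=z_i\in\X_p$, the last integral is $\sum_{i=1}^N(z_i-z_{i-1},u_i)$. Summation by parts and Young's inequality give
\begin{align}
E_\tau(z,u)&=\tfrac12\|z_N-u_N\|^2+\tfrac12\|u_0\|^2-\tfrac12\|u_N\|^2+\sum_{i=0}^{N-1}(z_i,u_{i+1}-u_i)\label{E1}\\
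&\le\tfrac12\sum_{i=0}^N\|z_i-u_i\|^2.\label{E2}
\end{align}
In the last step we used $2(u_i,u_{i+1}-u_i)=\|u_{i+1}\|^2-\|u_i\|^2-\|u_{i+1}-u_i\|^2$.

\begin{lemma}\label{disc}
Suppose there is $\Lambda>0$ with the following property. For every $\eta>0$ there are $\delta\le\eta$, $\kappa>0$ and $z_0,\dots,z_N\in\X_p$ such that $\|z_i-u_i\|\le\eta$, $E_\tau(z,u)\le\eta$ and, for $t\in I_i$,
\begin{equation}\label{nodal}
|Lz_i|\le\min\{g(t)+\eta,\Lambda g(t)\},\qquad Lz_i=0\ \text{ a.e. on }\{g(t)<\kappa\}.
\end{equation}
Then there is a sequence in $\T_g$ satisfying \eqref{reg}.
\end{lemma}

\begin{proof}
Denote the interpolant by $z^\eta$ and the corresponding $\kappa$ by $\kappa(\eta)$. By convexity, $z^\eta(t)$ satisfies \eqref{nodal} for all $t\in[0,\tau]$. The interpolants of the $u_i$ converge to $u$ in $L^2(0,\tau;\HH)$, and so does $z^\eta$ as $\eta\to0$.

We remove the factor $\Lambda$ by averaging over separated scales. Given $n\ge2$, let $\eta_1=1/n$ and $\eta_{j+1}=\min\{\eta_j,\kappa(\eta_j)/n\}$ for $j<n$. The intervals $[\kappa(\eta_j),n\eta_j)$ are pairwise disjoint. Wherever $g$ is outside the $j$-th one, we have $|Lz^{\eta_j}|\le(1+\frac1n)g$. Hence the mean $\bar z$ of $z^{\eta_1},\dots,z^{\eta_n}$ satisfies
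$$|L\bar z|\le\tfrac{n+1+\Lambda}n\,g\,\mathbf 1_{\{g\ge\kappa\}},\qquad\kappa=\min_j\kappa(\eta_j).$$
So $w_n=\frac{n-1}{n+1+\Lambda}\bar z$ satisfies $|Lw_n|\le(g-\kappa/n)^+$ on $[0,\tau]$. For $t>\tau$ put $w_n(t)=(1-(t-\tau)/\sigma)^+w_n(\tau)$, where $\varpi(\sigma)\le\kappa/(2n)$. Then $w_n\in\T_g$.

By convexity, $\limsup_nE_\tau(w_n,u)\le0$. Moreover, $w_n\to u$ in $L^2(0,\tau;\HH)$, hence weakly in $L^p(0,\tau;\X_p)$. By Mazur's lemma, suitable convex combinations of the tails of this sequence converge strongly. They satisfy \eqref{reg} because $\T_g$ and $E_\tau(\cdot,u)$ are convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}(i) and (ii)]
In case (i), take $z_i=u_i$, $\kappa=g_*$, $\Lambda=2$ and $\delta$ small, and use \eqref{ui} and \eqref{E2}. In case (ii), all the $u_i$ lie in $\K_{g(0)}$. For fixed $\delta$ we can choose $\kappa$ and $z_i\in\K_{(g(0)-\kappa)^+}$ so that the right-hand side of \eqref{E2} is arbitrarily small.
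\end{proof}

\subsection{The scalar case}

We construct a map that flattens a function near each value at which its distribution is concentrated. We use a sup-convolution, that is, the Hopf--Lax formula, which also describes the formation of clusters of sticky particles (cf. \cite{BG}).

\begin{lemma}\label{cluster}
Let $\eps>0$ and $K=|\Omega|/\eps$. There are a functional $F$ on $\C(\overline\Omega)$ and, for each $v\in\C(\overline\Omega)$, a $1$-Lipschitz function $\Theta_v:\R\to\R$ such that:
\begin{enumerate}
\item[(1)] $\Theta_v=0$ on $[-\eps,\eps]$ and $|\Theta_v(s)-s|\le2\eps$ for all $s$;
\item[(2)] $0\le\frac12\|v\|^2-F(v)\le2\eps\|v\|_{L^1(\Omega)}$;
\item[(3)] $(\Theta_v(v),w-v)\le F(w)-F(v)$ for all $w\in\C(\overline\Omega)$;
\item[(4)] if $r>0$ and $|\{|v-s|\le r\}|>8Kr$, then $\Theta_v$ is constant on $[s-r,s+r]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $W_v(s)=\int_\Omega(v-s)^+$ is convex, nonincreasing and $|\Omega|$-Lipschitz. Let
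$$M_v(c)=\max_{s\in\R}\Big(W_v(s)-\tfrac K2(s-c)^2\Big)$$
and let $\gamma=\gamma(c)$ be the largest maximiser. At $\gamma$ the convex function $W_v$ is touched from above by a parabola. It is therefore differentiable there, with $W_v'(\gamma)=K(\gamma-c)$, and so $c-\eps\le\gamma(c)\le c$.

Adding the maximality inequalities for $c<c'$ gives $\gamma(c)\le\gamma(c')$. Since $W_v'$ is monotone, it follows that $\gamma(c')-\gamma(c)\ge c'-c$. Hence the function
$$\Phi_v(s)=\big|\{c>2\eps:\gamma(c)<s\}\big|$$
is $1$-Lipschitz and satisfies $(s-2\eps)^+\le\Phi_v(s)\le(s-\eps)^+$.

Put $F_+(v)=\int_{2\eps}^\infty M_v(c)\,dc$. From $W_v(c)\le M_v(c)\le W_v(c-\eps)$ we obtain
$$\tfrac12\|(v-2\eps)^+\|^2\le F_+(v)\le\tfrac12\|v^+\|^2.$$
Also,
$$M_w(c)-M_v(c)\ge W_w(\gamma(c))-W_v(\gamma(c))\ge\int_{\{v>\gamma(c)\}}(w-v).$$
Integration in $c$ gives $F_+(w)-F_+(v)\ge(\Phi_v(v),w-v)$.

Finally, by maximality, for every $r>0$,
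$$r\,|\{|v-\gamma|\le r\}|\le\int_\Omega(2r-|v-\gamma|)^+=W_v(\gamma+2r)+W_v(\gamma-2r)-2W_v(\gamma)\le4Kr^2.$$
If some $\gamma(c)$ lies in $[s-r,s+r]$, then $|\{|v-s|\le r\}|\le|\{|v-\gamma(c)|\le2r\}|\le8Kr$. Under the hypothesis of (4) this is impossible, so $\Phi_v$ is constant on that interval.

The lemma follows with $\Theta_v(s)=\Phi_v(s)-\Phi_{-v}(-s)$ and $F(v)=F_+(v)+F_+(-v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}(iii)]
Fix $\eps\in(0,1)$. If $v\in\X_p$ and $Lv$ is bounded, then $\Theta_v(v)\in\X_p$ and $|L\Theta_v(v)|\le|Lv|$. This follows from the chain rule for smooth approximations of $v$ and $\Theta_v$, and from weak compactness. We claim that there is $\kappa>0$ such that, for all $t\in[0,T]$ and $v\in\X_p$,
\begin{equation}\label{claim}
|Lv|\le g(t)+\kappa,\quad g(x,t)<\kappa\qquad\Longrightarrow\qquad\Theta_v\text{ is constant near }v(x).
\end{equation}

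Otherwise there are $v_n,x_n,s_n$ violating \eqref{claim} with $t=s_n$ and $\kappa=1/n$. By Assumption \ref{scalar}, for a subsequence, $(x_n,s_n)\to(x,t)\in\overline Q_T$ and $v_n\to v$ uniformly. Then $g(x,t)=0$ and $v\in\K_{g(t)}$. If $x\in\partial\Omega$, we have $v_n(x_n)\to0$, which contradicts (1). If $x\in\Omega$, use \eqref{vol} to choose $r$ with $|B_t(x,r)|>16Kr$. For large $n$ we have $|v_n-v_n(x_n)|\le2r$ on $B_t(x,r)$, which contradicts (4). This proves the claim.

Given $\eta>0$, choose $\delta\le\eta$ with $\varpi(2\delta)\le\min\{\kappa,\eta\}$ and put $z_i=\Theta_{u_i}(u_i)$. By \eqref{ui} and \eqref{claim}, $z_i$ is locally constant on the open set $\{g(t)<\kappa\}$ for $t\in I_i$. So \eqref{nodal} holds with $\Lambda=2$. By (3), the sum in \eqref{E1} is at most $F(u_N)-F(u_0)$. Then (1) and (2) give $\|z_i-u_i\|\le C\eps$ and $E_\tau(z,u)\le C\eps$, with $C$ independent of $\eps$ and $\delta$. Choosing $\eps\le\eta/C$ at the outset, we conclude by Lemma \ref{disc}.
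\end{proof}

\subsection{The curl}

Let $\D=\C_c^\infty(\Omega)$ in the first case of Assumption \ref{curl}, and $\D=\C^\infty(\overline\Omega)$ in the second. By \cite[Section 4]{AmS}, the curl is an isomorphism from $\X_p$ onto
\begin{equation}\label{range}
\Big\{J\in L^p(\Omega)^3:\int_\Omega J\cdot\nabla\phi=0\ \ \forall\phi\in\D\Big\}.
\end{equation}
The next lemma uses the duality between flows and cuts, as in \cite{St}.

\begin{lemma}\label{flow}
Let $k\ge2$. There are $s_0,C>0$, depending only on $\Omega$ and $k$, with the following property. Let $h\ge0$ be $1$-Lipschitz on $\R^3$ and suppose that
$$0<3\eps\le s\le s_0,\qquad\eps^{k-1}\,|\Omega\cap\{2\eps<h<3\eps\}|\le s^{k+2}.$$
If $v\in\X_p$ and $|\Rot v|\le(h+\eps)^k$, then there is $z\in\X_p$ with
$$|\Rot z|\le Ch^k\mathbf 1_{\{h>2\eps\}},\qquad|\Rot(z-v)|\le Cs^k.$$
\end{lemma}

\begin{proof}
Put $J=\Rot v$, $\chi=\min\{1,(h/\eps-2)^+\}$ and $w=\min\{h,s\}^k\mathbf 1_{\{h>2\eps\}}$. For $\phi\in L^1(\Omega)$, let $l(\phi)=-\int_\Omega\phi\,J\cdot\nabla\chi$. By \eqref{range}, $l(\phi)=\int_\Omega\chi J\cdot\nabla\phi$ for $\phi\in\D$. By strict approximation, it follows that
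\begin{equation}\label{bv}
|l(\psi)|\le\int_\Omega\chi\,(h+\eps)^k\,d|\nabla\psi|
\end{equation}
for all $\psi\in BV(\Omega)$, with compact support in the first case. We claim that
\begin{equation}\label{cut}
|l(\phi)|\le C\int_\Omega w|\nabla\phi|\qquad\forall\phi\in\D.
\end{equation}
If so, the Hahn--Banach theorem gives a field $R$ with $|R|\le Cw$ and $\int_\Omega R\cdot\nabla\phi=l(\phi)$ on $\D$. Then $\chi J-R$ belongs to \eqref{range}, so it is the curl of some $z\in\X_p$, and this $z$ has the required properties.

By the coarea formula, it suffices to prove
\begin{equation}\label{cutE}
|l(\mathbf 1_E)|\le C\int_\Omega w\,d|\nabla\mathbf 1_E|
\end{equation}
for those sets $E=\{\phi>c\}$, $c>0$, and $E=\{\phi<c\}$, $c<0$, that have finite perimeter. Let $P=|\nabla\mathbf 1_E|(\Omega\cap\{h>s\})$, so that the integral in \eqref{cutE} is at least $s^kP$. By hypothesis, $|l(\mathbf 1_E)|\le4^ks^{k+2}$. We may therefore suppose that $P\le c_0s^2$, with $c_0=c_0(\Omega)$ small.

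Let $U=\R^3$ in the first case, where $E\Subset\Omega$, and $U=\Omega$ in the second. For $x\in\overline\Omega$ put $U_x=U\cap B(x,s)$. If $s_0$ is small, $U_x$ is star-shaped with respect to a ball of radius comparable to $s$. So it satisfies the $L^1$ Poincar\'e inequality with constant $Cs$. If $h(x)>2s$, then $U_x\subset\{h>s\}$, and there is $e(x)\in\{0,1\}$ with
$$\int_{U_x}|\mathbf 1_E-e(x)|\le Cs\,|\nabla\mathbf 1_E|(U_x)\le Cc_0s^3.$$
We have $|U\cap B(x,s/2)|\ge cs^3$. For small $c_0$, the value $e(x)$ is therefore unique, and $e(x)=e(y)$ when both are defined and $|x-y|<s/2$. In the first case $e=0$ at boundary points, since there $|B(x,s)\setminus\Omega|\ge cs^3$. A covering with bounded overlap gives
$$\int_{\Omega\cap\{h\ge3s\}}|\mathbf 1_E-e|\le CsP.$$

Let $\theta=\min\{1,(h/s-3)^+\}$ and $\psi=(1-\theta)\mathbf 1_E+\theta e$. This function is admissible in \eqref{bv}. It equals $\mathbf 1_E$ where $h\le3s$, so $l(\psi)=l(\mathbf 1_E)$. Moreover,
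$$|\nabla\psi|\le(1-\theta)|\nabla\mathbf 1_E|+s^{-1}|\mathbf 1_E-e|\,\mathbf 1_{\{3s<h<4s\}}\,dx.$$
This measure is carried by $\{h<4s\}$, where $\chi(h+\eps)^k\le Cw$. Hence \eqref{bv} yields $|l(\mathbf 1_E)|\le C\int_\Omega w\,d|\nabla\mathbf 1_E|+Cs^kP$, which proves \eqref{cutE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}(iv)]
Regularity is preserved when $g$ is multiplied by a positive constant. So we may suppose that $|h(x,t)-h(y,t')|\le|x-y|+|t-t'|^\alpha$, and we extend each $h(t)$ to a nonnegative $1$-Lipschitz function on $\R^3$. Put
$$\eps=\delta^\alpha,\qquad m_i=|\Omega\cap\{2\eps<h(t_i)<3\eps\}|,\qquad s_i=\max\big\{3\eps,(\eps^{k-1}m_i)^{\frac1{k+2}}\big\}.$$
Then $|\Rot u_i|\le(h(t_i)+\eps)^k$, and $\max_is_i\to0$ as $\delta\to0$. Let $z_i$ be given by Lemma \ref{flow} for $u_i$, $h(t_i)$ and $s_i$.

For $t\in I_i$ we have $h(t)\ge\frac12h(t_i)>\eps$ on $\{h(t_i)>2\eps\}$. Together with \eqref{ui}, this gives \eqref{nodal} for small $\delta$, with $\kappa=\eps^k$ and $\Lambda=2^kC$.

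The conditions on $\alpha$ and $k$ imply $\eps^{2k(k-1)/(k+2)}\le\delta$ for $\delta\le1$, as well as $\frac{2k}{k+2}\ge1$ and $2\alpha k>1$. Therefore
\begin{align*}
\sum_{i=0}^N\|z_i-u_i\|^2\le C\sum_{i=0}^Ns_i^{2k}&\le C\delta^{2\alpha k-1}+C\sum_{i=0}^N\delta m_i\\
&\le C\delta^{2\alpha k-1}+C\delta+C\,|Q_T\cap\{0<h<4\eps\}|.
\end{align*}
The right-hand side tends to $0$ with $\delta$. We conclude by \eqref{E2} and Lemma \ref{disc}.
\end{proof}

\section{Non-existence of weak solutions}

Given $h$ and $\omega$ as in \eqref{Gbad}, consider the convex sets
$$\K=\{w\in\X_p:|Lw|\le\omega(h)\},\qquad\K^0=\bigcup_{\theta>0}\big\{w\in\X_p:|Lw|\le\omega((h-\theta)^+)\big\}.$$

\begin{lemma}\label{gap}
If some $v\in\K$ is not in the closure of $\K^0$ in $\HH$, then the conclusion of Theorem \ref{no} holds for suitable $\phi$ and $c$.
\end{lemma}

\begin{proof}
Choose $\phi\in\HH$ and $c$ with $(w,\phi)\le c<(v,\phi)$ for all $w\in\K^0$. Let $u$ be a solution and let $y$ be the corresponding function in \eqref{Gbad}. For a.e. $t$ with $y(t)>0$ we have $u(t)\in\K^0$, so $y'(t)\le0$. Since $y(0)=0$, it follows that $y\le0$ and $G[u]=\omega(h)$. The constant function $v$ is then admissible in \eqref{qvi}, and
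$$\mu T\big((v,\phi)-c\big)\le\mu\int_0^T(\phi,v-u)\le\tfrac12\|v\|^2+\int_0^T\langle\A u,v-u\rangle.$$
The right-hand side is bounded independently of $\mu$, because $\K$ is bounded in $\X_p$. This is impossible for large $\mu$.
\end{proof}

Theorem \ref{no}(i) follows from this lemma and Theorem \ref{crit}(ii). In the other cases we may suppose, after a translation and a dilation, that $\overline{B(0,d+4)}\subset\Omega$. By interior elliptic estimates or Korn's inequality, $\K$ is bounded in $W^{1,q}_{\rm loc}(\Omega)$ for all $q<\infty$. So convergence in $\HH$ within $\K$ implies locally uniform convergence, and we may compare point values.

\subsection{The gradient and the curl}

We adapt Whitney's function that is not constant on a connected set of critical points \cite{Wh} to a curve of positive measure of Osgood's type \cite{Os}.

\begin{proof}[Proof of Theorem \ref{no}(ii)]
\textbf{Step 1: the curve.} Start from $[0,1]$. At step $j\ge1$, remove from each remaining interval two open gaps of length $\sigma_j=\frac12j^{-2}3^{-j}$, leaving three equal intervals. The resulting Cantor set $\mathcal C$ has measure $1-\pi^2/18>0$.

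The $3^{jd}$ cubes of generation $j$ in the construction of $\mathcal C^d$ correspond to the triadic subcubes of $[0,1]^d$. We order them as they are visited by Peano's curve (see \cite{Sa}). Recall that this curve crosses each triadic cube from a vertex to the opposite one, visiting its $3^d$ children in serpentine order, and that consecutive cubes share a face. Define $v:\mathcal C^d\to[0,1]$ by requiring that $(i-1)3^{-jd}\le v\le i3^{-jd}$ on the $i$-th cube of generation $j$.

The exit vertex of a cube and the entry vertex of the next one have the same value of $v$. They differ in one coordinate only, in which they are the two ends of a gap. Join them by a segment, called a link, and extend $v$ to it as a constant. Let $\Gamma$ be the compact set formed by $\mathcal C^d$ and all the links. A function that is locally constant near $\Gamma$ is constant on each link and on each cube of a sufficiently high generation. It is therefore constant on $\Gamma$.

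\textbf{Step 2: the threshold.} Let $x,y\in\Gamma$ with $|x-y|<\sigma_j$. We can slide both points along their links into $\mathcal C^d$ without increasing their distance. Indeed, if their $l$-th coordinates lie in the same gap, we slide both to the same end. Otherwise we slide each in turn towards the other. The new points lie in the same cube of generation $j$, so $|v(x)-v(y)|\le3^{-jd}$.

Let $\omega(s)=s^{d-1}|\log s|^{2d}$ for small $s$, continued as a constant. Then $\sigma_j\omega(\sigma_j)$ is comparable to $3^{-jd}$, and
$$|v(x)-v(y)|\le C|x-y|\,\omega(|x-y|)\qquad(x,y\in\Gamma).$$
Put $h=\dist(\cdot,\Gamma)$. The Whitney extension of $v$ \cite[Chapter VI, Section 2.2]{Ste} is Lipschitz and satisfies $|\nabla v|\le C\omega(h)$. After multiplication by a cut-off function and a small constant, it is an element of $\K$ that is not constant on $\Gamma$. Every element of $\K^0$ is constant on $\Gamma$, so Lemma \ref{gap} applies.

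\textbf{Step 3: the intrinsic balls.} Two points of $\mathcal C^d$ in a cube of generation $j$ are joined by $d$ segments parallel to the axes, with end points in $\mathcal C^d$. On these segments $h\le\sigma_i$ in the gaps of step $i>j$, and $h=0$ elsewhere. So the values of any $w\in\K$ at the two points differ by at most
$$d\sum_{i>j}3^{i-j}\sigma_i\omega(\sigma_i)\le C3^{-jd}.$$
The cube contains a part of $\mathcal C^d$ of measure $|\mathcal C|^d3^{-jd}$. Hence the intrinsic balls of $\omega(h)$ centred on $\mathcal C^d$ satisfy $\liminf_{r\to0}|B_t(x,r)|/r\ge c_1>0$.

Every value of \eqref{Gbad} is at most $\omega(h)$, so its intrinsic balls are larger. Each of its zeros is joined to $\mathcal C^d$ by at most two segments on which it vanishes (we extend the elements of $\X_p$ by zero). The same bound thus holds at every zero. Multiplying $\omega$ by $c_1/M$ completes the proof.
\end{proof}

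\begin{rem}\label{mosco}
The example shows that, for $d\ge2$, uniform convergence of nonnegative continuous gradient bounds does not imply Mosco convergence of the convex sets. The statement to this effect recalled in \cite[Section 2.2]{RS19} from \cite{AzS} therefore needs an additional hypothesis.
\end{rem}

\begin{proof}[Proof of Theorem \ref{no}(iii)]
We use cylindrical coordinates $(r,\vartheta,x_3)$. Place the planar curve $\Gamma$ in the square $1\le r\le2$, $0\le x_3\le1$, with the function $v$ of Step 2 supported near it. Let $h$ be the distance to the set obtained by rotating $\Gamma$ about the axis. The field $v(r,x_3)e_\vartheta/r$ is solenoidal and its curl has modulus $|\nabla v|/r$. So a nonzero multiple of it belongs to $\K$. Its circulation $2\pi v(r,x_3)$ on the horizontal circles is not constant on $\Gamma$. By Stokes' theorem, the circulation of any $w\in\K^0$ is locally constant near $\Gamma$, hence constant on $\Gamma$. Lemma \ref{gap} applies.
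\end{proof}

\subsection{The Laplacian}

Here the obstruction is unique continuation.

\begin{proof}[Proof of Theorem \ref{no}(iv)]
Let $Z=\{se_1:s\le1\}\cup\{|x|\ge3\}$ and $h=\dist(\cdot,Z)$. Any $w\in\K^0$, extended by zero, is harmonic in a connected neighbourhood of $Z$ and vanishes outside $\Omega$. Hence $w(e_1)=0$. Consider
$$v(x)=\eta(|x|)\,\chi(x/|x|)\,\mathrm{Re}\,(x_1+ix_2)^{k+2},$$
where $\eta$ and $\chi$ are smooth, $\eta=1$ on $[0,\frac32]$, $\eta=0$ on $[2,\infty)$, $\chi=1$ near $e_1$ and $\chi=0$ near $-e_1$. Then $|\Delta v|\le C|x|^k$, and $h\ge c|x|$ on the support of $\Delta v$. So a nonzero multiple of $v$ belongs to $\K$. Since $v(e_1)=1$, Lemma \ref{gap} applies.
\end{proof}

\subsection{The symmetric gradient}

The zero set will be an infinite train of levers, each driving the next with a much smaller amplitude. Lowering the threshold locks the smallest levers, and with them the whole train. A rigid motion is an affine field $\rho$ with $D\rho=0$. The constants below may depend on $k$, but not on the small parameter $\eps$.

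\begin{proof}[Proof of Theorem \ref{no}(v)]
\textbf{Step 1: the levers.} Let $\lambda=2^{-2k-1}$ and $Rx=\frac12(x_1,-x_2,x_3)$. For $j\in\mathbb Z$ put
$$O_j=R^j(1,1,0),\qquad A_j=(1-\lambda)R^j\Big(\frac2{1-2\lambda},\frac{-2}{1+2\lambda},0\Big),\qquad S_j=[A_j,O_j].$$
Then
\begin{equation}\label{lever}
A_{j+1}=\lambda A_j+(1-\lambda)O_j.
\end{equation}
Let $V=\{x_1=|x_2|,\ x_3=0\}$ and $\Gamma=V\cup\bigcup_jS_j$. The bar $S_j$ ends transversally on $V$ at $O_j$ and on $S_{j-1}$ at $A_j$. We call these points joints. There are no other intersections, since $1\le2^jx_1\le\frac73$ on $S_j$.

Define $\mathcal Rv=2\lambda R\,(v\circ R^{-1})$. This operator preserves rigid motions and solenoidal fields. Choose a rigid motion $\rho_0$ with $\rho_0(O_0)=0$ and $\rho_0(A_0)=e_3$. Assign the motion $\rho_j=\mathcal R^j\rho_0$ to $S_j$ and the zero motion to $V$. Since $\rho_j(A_j)=\lambda^je_3$, \eqref{lever} shows that the motions agree at the joints.

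\textbf{Step 2: a solenoidal extension.} Let $S_j$ end at the joint $y$ on a piece with motion $\rho$. Then $\rho_j-\rho=\xi\times(x-y)$ for some $\xi\in\R^3$. Near $y$ consider the Lipschitz solenoidal field
\begin{equation}\label{joint}
\rho-\tfrac12\Rot\Big(|x-y|^2\,\chi\Big(\frac{x-y}{|x-y|}\Big)\,\xi\Big).
\end{equation}
Here $\chi$ is smooth, equals $1$ near the direction of $S_j$, and vanishes near the two directions of the other piece. The field equals $\rho_j$ in a cone about $S_j$ and $\rho$ in cones about the other piece.

Using \eqref{joint} near the joints and the assigned motions elsewhere, we obtain an $\mathcal R$-invariant solenoidal field in an $R$-invariant neighbourhood of $\Gamma\setminus\{0\}$. Multiply it by a smooth $R$-invariant cut-off function equal to $1$ near $\Gamma\setminus\{0\}$, and call the result $v^1$.

Put $\mathcal Q\varphi=2\lambda\,\varphi\circ R^{-1}$, so that $\nabla\cdot\mathcal Rv=\mathcal Q(\nabla\cdot v)$. A dyadic partition of unity gives $\nabla\cdot v^1=\sum_{j\in\mathbb Z}\mathcal Q^j\varphi$ with $\varphi\in\C_c^\infty(\R^3\setminus\Gamma)$. Replacing $\varphi$ by $(\mathcal Q\varphi-\frac\lambda4\varphi)/(1-\frac\lambda4)$ does not change the sum and makes $\int\varphi=0$. Since $\R^3\setminus\Gamma$ is connected, $\varphi=\nabla\cdot\psi$ for some $\psi\in\C_c^\infty(\R^3\setminus\Gamma)^3$. The field $v^0=v^1-\sum_j\mathcal R^j\psi$ is solenoidal and equals $v^1$ near $\Gamma\setminus\{0\}$. By invariance, $|\nabla v^0|\le C|x|^{2k}$.

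We modify $v^0$ twice. First, at the joints $y=A_j,O_j$ with $j\ge0$, we insert the factor $\eta(|x-y|/r_j)$ inside the curl in \eqref{joint}. Here $r_j=\eps4^{-j}$, and $\eta$ is smooth with $\eta=0$ on $[0,\frac14]$ and $\eta=1$ on $[\frac12,\infty)$. This gives a solenoidal field $\widetilde v$. Second, we multiply its vector potential $\int_0^1s\,\widetilde v(sx)\times x\,ds$ by a cut-off function equal to $1$ on $B(0,5)$ and supported in $B(0,6)$, and take the curl. The resulting field $v\in\X_p$ satisfies
\begin{equation}\label{v}
|\nabla v|\le C|x|^{2k},\qquad v(A_1)=\lambda e_3,\qquad v(0)=v(O_0)=v(O_1)=0.
\end{equation}

\textbf{Step 3: the threshold.} Let $S_j'$ be the closed segment obtained by shortening $S_j$ by $r_j$ at both ends. Put
$$Z=\big(V\cap\overline{B(0,2)}\big)\cup\bigcup_{j\ge0}S_j',\qquad h(x)=\min\big\{|x|^2,\eps^{-1}\dist(x,Z)\big\}.$$
The function $h$ is Lipschitz on $\Omega$. By construction, $v$ is rigid in $B(y,c\eps|y|^2)$ for every $y\in Z\setminus\{0\}$. Hence $h\ge c'|x|^2$ wherever $Dv\ne0$. By \eqref{v}, $c_2v\in\K$ for some $c_2>0$ independent of $\eps$.

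\textbf{Step 4: the train is locked in $\K^0$.} If $w\in\K^0$, then $Dw=0$ near $Z$. So $w$ equals a rigid motion $\pi$ on $V\cap\overline{B(0,2)}$ and a rigid motion $\pi_j$ on $S_j'$. As $0\in Z$, we have $\pi_j=\pi$ for large $j$.

Let $y$ be an end of $S_j$, $j\ge0$, and let $e$ be the unit vector pointing from $y$ along $S_j$. By the inequalities of Korn and Morrey, $w$ differs in $B(y,3r_j)$ from a rigid motion by at most $Cr_j2^{-2kj}=C\eps2^{-j}\lambda^j$. Second differences of affine maps vanish, so
$$|w(y)-\pi_j(y)|=|w(y)-2w(y+r_je)+w(y+2r_je)|\le C\eps2^{-j}\lambda^j.$$
For small $\eps$ we have $w(O_j)=\pi(O_j)$ and $w(A_{j+1})=\pi_j(A_{j+1})$. Applying the affine map $\pi_j-\pi$ to \eqref{lever}, we find that the vectors $d_j=\lambda^{-j}(\pi_j-\pi)(A_j)$ satisfy $|d_{j+1}-d_j|\le C\eps2^{-j}$. They vanish for large $j$, so $|d_1|\le C\eps$ and $|w(A_1)-\pi(A_1)|\le C\eps$.

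Let $\beta,\beta_0,\beta_1$ be the barycentric coordinates of $A_1$ with respect to $0,O_0,O_1$. We have shown that
$$\big|w(A_1)-\beta w(0)-\beta_0w(O_0)-\beta_1w(O_1)\big|\le C\eps\qquad\forall w\in\K^0.$$
For $c_2v$ the left-hand side equals $c_2\lambda$, by \eqref{v}. If $\eps$ is small, $c_2v$ is not in the closure of $\K^0$, and Lemma \ref{gap} applies.
\end{proof}

\end{document}
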